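\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\oB}{\overline{B}}

\title[An elementary counterexample to Kleiner's conjecture]{On an Elementary
Counterexample to Kleiner's Conjecture on the Combinatorial Loewner Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

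\begin{abstract}
Anttila and Eriksson-Bique disproved a conjecture of Kleiner by constructing
approximately self-similar, combinatorially Loewner spaces that do not attain
their conformal dimension and are not quasisymmetric to any Loewner space. We
give a short and elementary proof of their theorem. The space and its metric
are written in closed form, and all the analytic estimates come from one
explicit cutoff function and one averaging identity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Quasisymmetric images of compact Loewner spaces have the combinatorial Loewner
property of Bourdon and Kleiner \cite{BK}. Kleiner conjectured a converse for
approximately self-similar spaces \cite[Conjecture 7.5]{Kl}, and Anttila and
Eriksson-Bique \cite{AE} showed that it fails. Their proof runs through a
general theory of iterated graph systems. Here we show that suitable
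coordinates make it possible to check a counterexample directly from the
definitions, which are recalled in Section \ref{sec:concepts}.

\subsection{Main theorem}
The result that we reprove is the main theorem of \cite{AE}.

\begin{theorem}[Anttila--Eriksson-Bique]\label{thm:main}
For some $Q\in(1,\infty)$, there is a compact, approximately self-similar,
combinatorially $Q$-Loewner metric space that neither attains its Ahlfors
regular conformal dimension nor is quasisymmetric to a Loewner space.
\end{theorem}

Let $e_0,\dots,e_4$ be the standard basis of $\R^5$ and $\|\cdot\|$ the
$\ell^1$-norm. The star $S\subset\R^5$ is the union of the five \emph{legs}
$S_i=\{te_i:0\le t\le1\}$. Define $\pi:S\to[0,1]$ as in Figure
\ref{fig:star}, by
\[
\pi(te_1)=\pi(te_2)=\frac{1-t}2,\qquad \pi(te_0)=\frac12,\qquad
\pi(te_3)=\pi(te_4)=\frac{1+t}2 .
\]
The space and its metric are
\begin{equation}\label{eq:X}
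\begin{gathered}
X=\bigl\{(x_1,x_2,\dots)\in S^{\N}:\|x_n\|=\pi(x_{n+1})
\text{ for all }n\ge1\bigr\},\\
d(x,y)=\max_{n\ge1}2^{-n}\|x_n-y_n\|.
\end{gathered}
\end{equation}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.8]
\draw (-2,.7)--(2,-.7) (-2,-.7)--(2,.7);
\draw[very thick] (0,0)--(0,1.3);
\node[left] at (-2,.7) {$e_1$}; \node[left] at (-2,-.7) {$e_2$};
\node[right] at (2,.7) {$e_3$}; \node[right] at (2,-.7) {$e_4$};
\node[above] at (0,1.3) {$e_0$};
\draw (-2,-1.3)--(2,-1.3);
\foreach \x in {-2,0,2} \draw (\x,-1.22)--(\x,-1.38);
\node[below] at (-2,-1.35) {$0$}; \node[below] at (0,-1.35) {$1/2$};
\node[below] at (2,-1.35) {$1$};
\end{tikzpicture}
\caption{The star $S$. The map $\pi$ is the horizontal coordinate, and it
collapses the leg $S_0$.}
\label{fig:star}
\end{figure}

\begin{proposition}\label{prop:main}
The space \eqref{eq:X} is compact, path connected, approximately self-similar
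and combinatorially $2$-Loewner. Its Ahlfors regular conformal dimension is
$2$ and is not attained. No Loewner space is quasisymmetric to it.
\end{proposition}

\subsection{Background}
The example and the reason for non-attainment are due to \cite{AE}. Formula
\eqref{eq:X} is modeled on the five-edge replacement rule at the end of
\cite[Section 6.2]{AE}, with $S_0$ as the removable edge, and the obstruction
is a porous subset of full conformal dimension. Shrinking the removable edge to
lower the dimension is sketched in \cite[Section 2.3]{AE}. It is carried out
by Anttila, Eriksson-Bique and Rainio \cite{AER}, who characterize attainment
for symmetric Laakso-type spaces. Non-attainment has since been shown for
products of Sierpi\'nski carpets \cite{AE2}, using energy measures and
blow-ups, and recent preprints treat the much harder case of the carpet itself
\cite{CJQ,WWZ}.

Our contribution is the proof. The argument of \cite{AE} uses
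Gromov--Hausdorff limits of replacement graphs, the duality of modulus and
flows, the ball criterion \cite[Proposition 2.9]{BK}, the description of
conformal dimension as a critical exponent \cite{Ca}, and theorems on Assouad
dimension. None of these is needed below. We quote only two textbook results:
Hata's criterion for path connectedness, and Tyson's theorem that Loewner
spaces attain their conformal dimension. In return we treat a single space, and
do not recover the results of \cite{AE,AER} on general graph systems.

Some of our tools have precedents. Similar sequence spaces occur as inverse
limits of graphs in \cite{CK}, following Laakso \cite{La}, and as limit spaces
of pairs of graph maps in \cite{PT}. Averages over gluing sets are used for
Poincar\'e inequalities in \cite{AES}. The covering argument in Lemma
\ref{lem:average}(b) is a discrete version of the one by which Heinonen and
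Koskela \cite{HK} derive the Loewner condition from a Poincar\'e inequality.

\section{Core concepts}\label{sec:concepts}

Open and closed balls are denoted by $B(x,r)$ and $\oB(x,r)$. We write
$\osc_Eu=\sup_Eu-\inf_Eu$, and $\cH^1_\infty(E)$ for the infimum of
$\sum_i\diam A_i$ over countable covers $\{A_i\}$ of $E$. In this section
$(Z,d)$ is a compact metric space. It is \emph{approximately self-similar} if
the rescaled balls $(B(x,r),d/r)$, $0<r\le\diam Z$, are biLipschitz to open
subsets of $Z$ with a uniform constant.

\subsection{Conformal dimension and the Loewner condition}
A metric $d'$ on $Z$ is in the \emph{conformal gauge} of $d$ if the identity is
a quasisymmetry, that is, if for some homeomorphism $\eta$ of $[0,\infty)$
\[
d(x,y)\le t\,d(x,y')\quad\Longrightarrow\quad d'(x,y)\le\eta(t)\,d'(x,y').
\]
A metric is \emph{(Ahlfors) $p$-regular} if for some Borel measure $\mu$ the
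ratio $\mu(B(x,r))/r^p$ stays between two positive constants for all $x$ and
$0<r\le\diam Z$. The \emph{Ahlfors regular conformal dimension} is the infimum
of those $p$ for which the gauge contains a $p$-regular metric. It is
\emph{attained} if the infimum is a minimum.

For disjoint non-degenerate continua $E_1,E_2$ put
\[
\Delta(E_1,E_2)=\frac{\dist(E_1,E_2)}{\min\{\diam E_1,\diam E_2\}}.
\]
A $Q$-regular space is \emph{$Q$-Loewner} if the $Q$-modulus of the curves
joining any such pair has a positive lower bound depending only on an upper
bound for $\Delta(E_1,E_2)$; see \cite{HK,He}. We use this notion only through
the following result.

\begin{theorem}[Tyson \cite{Ty}; see {\cite[Theorem 15.10]{He}}]\label{thm:tyson}
If a compact $Q$-regular space, $Q>1$, has a family of non-constant curves of
positive $Q$-modulus, then every metric in its conformal gauge has Hausdorff
dimension at least $Q$.
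\end{theorem}

\subsection{Combinatorial Loewner property}
An \emph{$\alpha$-approximation} of $Z$ is a sequence of covers $\cU_m$,
$m\ge1$, with points $z_U$ such that
\[
B(z_U,\alpha^{-1}2^{-m})\subset U\subset B(z_U,\alpha2^{-m}),\qquad U\in\cU_m,
\]
where for each $m$ the inner balls are disjoint. A function
$\rho:\cU_m\to[0,\infty)$ is \emph{admissible} for $E_1,E_2\subset Z$ if
$\sum_{U\cap\gamma\neq\emptyset}\rho(U)\ge1$ for every continuous curve
$\gamma$ from $E_1$ to $E_2$. Let $\Mod_Q(E_1,E_2;m)$ be the infimum of
$\sum_U\rho(U)^Q$ over admissible $\rho$.

\begin{definition}[\cite{BK,Cl}; see {\cite[Section 2.4]{AE}}]
The space $Z$ is \emph{combinatorially $Q$-Loewner} if there are positive
increasing functions $\phi$ on $(0,\infty)$ and $\psi$ on $(0,1)$, with
$\psi(t)\to0$ as $t\to0$, such that for all $m\ge1$:
\begin{enumerate}[label=(CLP\arabic*)]
\item $\Mod_Q(E_1,E_2;m)\ge\phi(1/\Delta(E_1,E_2))$ for all disjoint continua
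$E_1,E_2$ of diameter at least $2^{-m}$;
\item $\Mod_Q(\oB(x,r),Z\setminus B(x,Cr);m)\le\psi(1/C)$ for all $x\in Z$,
$r\ge2^{-m}$ and $C>1$.
\end{enumerate}
\end{definition}

As usual, any approximation may be used here \cite[Proposition 2.2]{BK}.

\subsection{Plan of the proof}
The space $X$ consists of five copies of itself at scale $1/2$, one for each
leg (Section \ref{sec:space}). The function $\pi(x_1)$ varies on only four of
them, and $4\cdot(1/2)^2=1$. This gives scale-invariant upper and lower
bounds for a quadratic energy (Section \ref{sec:energy}), and hence the
combinatorial $2$-Loewner property (Section \ref{sec:clp}). The lower bound
also shows that, in any metric of the gauge, the squared diameters of the
iterated copies that never use $S_0$ have infinite sum. But each of these has
an unused fifth piece, and those pieces do not overlap. In a $p$-regular metric
the $p$-th powers are therefore summable, so $p>2$ (Section \ref{sec:proof}).

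\section{The fractal space}\label{sec:space}

\subsection{Basic properties}
The space $X$ is closed in $S^\N$, hence compact, and $\diam X\le1$. It
contains the point $z=(e_0/2,e_0/2,\dots)$. Define
\[
h(x)=\pi(x_1),\qquad \sigma x=(x_2,x_3,\dots),\qquad
F_i(x)=(h(x)e_i,x_1,x_2,\dots).
\]
Since $\pi$ is $\frac12$-Lipschitz, $h$ is $1$-Lipschitz. From
\begin{equation}\label{eq:shift}
d(x,y)=\tfrac12\max\{\|x_1-y_1\|,\,d(\sigma x,\sigma y)\}
\end{equation}
we see that each $F_i:X\to X$ is a similarity of ratio $1/2$. For a word
$w\in\{0,\dots,4\}^n$ of length $|w|=n\ge0$, put
$F_w=F_{w_1}\circ\dots\circ F_{w_n}$, $z_w=F_w(z)$ and
\[
X_w=F_w(X)=\{x\in X:x_k\in S_{w_k}\text{ for }1\le k\le n\}.
\]
We call $X_w$ an \emph{$n$-cell}. The $n$-cells cover $X$ and have diameter at
most $2^{-n}$.

All five $1$-cells contain $(0,e_1,e_3,e_3,\dots)$. Hata's criterion
\cite[Theorem 1.6.2]{Ki} says that the attractor of finitely many
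contractions is path connected if the intersection graph of its first-level
pieces is connected. Thus $X$ and all its cells are path connected.

\begin{lemma}\label{lem:cells}
Let $n\ge0$.
\begin{enumerate}[(a)]
\item If $|w|=n$, then $B(z_w,2^{-n-2})$ meets no $X_v$ with $|v|=n$ and
$v\ne w$. In particular, the cells form a $4$-approximation of $X$.
\item If $x\in X$ and $R\ge1$, the words of the $n$-cells meeting
$\oB(x,R2^{-n})$ all agree outside a set of at most $3+\log_2R$ positions.
So there are at most $N(R):=5^{3+\log_2R}$ such cells.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in X$, both $\|x_k\|$ and $1-\|x_k\|$ are at least
$\frac12(1-\|x_{k+1}\|)$. Hence
\begin{equation}\label{eq:center}
\|x_k\|\ge2^{k-l}(1-\|x_l\|)\qquad\text{for }k<l.
\end{equation}
Also, if $2^kd(x,y)<\|x_k\|$, then $\|x_k-y_k\|<\|x_k\|$, so $y_k$ lies on the
leg of $x_k$ and on no other.

For $x=z_w$ we have $\|x_{n+1}\|=1/2$, so $\|x_k\|\ge2^{k-n-2}$ for all
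$k\le n$. This proves (a). In (b), the words can differ only at positions
$k\le n$ with $\|x_k\|\le R2^{k-n}$. If $k<l$ are two such positions, then
\eqref{eq:center} gives $R2^{k-n}\ge2^{k-l}-R2^{k-n}$, that is,
$n-l\le1+\log_2R$. So there are at most $2+\log_2R$ such positions after the
first.
\end{proof}

\subsection{Approximate self-similarity}
The interiors of the $1$-cells do not cover $X$. Two further similarities
repair this.

\begin{lemma}\label{lem:scaling}
There is $L\ge1$ with the following property. If $E\subset X$, $0<r\le1$ and
$\diam E\le r$, then $E\subset\Phi(X)$ for a similarity $\Phi:X\to X$ of ratio
$2^{-k}\in[r,Lr]$ that maps every $n$-cell, $n\ge1$, onto an $(n+k)$-cell.
\end{lemma}

\begin{proof}
Let $\tau:X\to X$ act on the first coordinate only, exchanging $S_1$ with $S_3$
and $S_2$ with $S_4$. It is an isometry, it permutes the $n$-cells, and
$h\circ\tau=1-h$. So for $j=1,2$ the similarity $T_j=F_j\circ\tau$ satisfies
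$h\circ T_j=h/2$. It follows that
\[
H_j(x)=\bigl(x_1/2,\;T_j(\sigma x)\bigr)
\]
maps $X$ into $X$, and by \eqref{eq:shift} it is a similarity of ratio $1/2$.
Since $H_j\circ F_i=F_i\circ F_j\circ\tau$, it maps $n$-cells onto
$(n+1)$-cells for $n\ge1$, and $H_j(X)=\{x:x_2\in S_j\}$.

The images of the seven maps $F_0,\dots,F_4,H_1,H_2$ contain the open sets
\[
\{x:x_1\in S_i\setminus\{0\}\},\ 0\le i\le4,\qquad
\{x:x_2\in S_j\setminus\{0\}\},\ j=1,2.
\]
These cover $X$, because $x_1=0$ forces $x_2\in\{e_1,e_2\}$. By the Lebesgue
number lemma there is $\lambda\in(0,1/2]$ such that every set of diameter at
most $\lambda$ lies in one of the seven images. Let $k\ge0$ be the least
integer with $2^kr>\lambda$; then $2^kr\le1$. We can pull $E$ back $k$ times in
succession, doubling its diameter each time. Take $\Phi$ to be the composition
of the maps used, and $L=1/\lambda$.
\end{proof}

\begin{proposition}\label{prop:selfsim}
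The space $X$ is approximately self-similar.
\end{proposition}

\begin{proof}
For $0<r\le1$, apply Lemma \ref{lem:scaling} to $B(x,r)$ with $\min\{1,2r\}$ in
place of $r$. Then $\Phi^{-1}$ is a $2L$-biLipschitz map from $(B(x,r),d/r)$
onto the open set $\Phi^{-1}(B(x,r))$.
\end{proof}

\section{Energy computations}\label{sec:energy}

For a bounded function $u:X\to\R$ and $m\ge1$, set
\[
\cE_m(u)=\sum_{|w|=m}(\osc_{X_w}u)^2 .
\]

\subsection{Cutoff functions}
For non-empty $E\subset X$ and $n\ge1$, we measure the distance to $E$ in the
first $n$ coordinates only:
\[
f_{E,n}(y)=\min\Bigl\{1,\ \inf_{x\in E}\,\max_{k\le n}\,
2^{n-k}\|x_k-y_k\|\Bigr\}.
\]

\begin{lemma}\label{lem:cutoff}
The function $f=f_{E,n}$ has the following properties.
\begin{enumerate}[(a)]
\item It is $2^n$-Lipschitz, $f=0$ on $E$, and $f(y)=1$ if $\dist(y,E)>2^{-n}$.
\item It is constant on $X_w$ if $w_j=0$ for some $j>n$.
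\item If $E\subset\oB(x,R2^{-n})$, then $\cE_m(f)\le N(R+1)$ for all $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The terms of index greater than $n$ in the definition of $d$ are at most
$2^{-n}$, and (a) follows. In (b), every $y\in X_w$ has $\pi(y_j)=1/2$, and the
relations $y_k=\pi(y_{k+1})e_{w_k}$ then determine $y_{j-1},\dots,y_1$.

In (c), only cells meeting $\oB(x,(R+1)2^{-n})$ contribute. If $m\le n$, there
are at most $N(R+1)$ of them, and each contributes at most $1$. If $m>n$,
consider the at most $N(R+1)$ words of length $n$ whose cells meet this ball. By
(b), each has at most $4^{m-n}$ contributing extensions, and by (a) each
extension contributes at most $4^{n-m}$.
\end{proof}

\subsection{Averages}
Let $\nu_1$ be the law of the random point $(e_{i_1},e_{i_2},\dots)\in X$,
where the $i_k$ are independent and uniform in $\{3,4\}$. Define $\nu_0$ in the
same way, but with $i_1$ uniform in $\{1,2\}$. Then $\nu_0$ is carried by
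$\{h=0\}$ and $\nu_1$ by $\{h=1\}$.

\begin{lemma}\label{lem:average}
Let $u:X\to\R$ be a bounded Borel function and $m\ge1$.
\begin{enumerate}[(a)]
\item We have
\[
\Bigl(\int u\,d\nu_1-\int u\,d\nu_0\Bigr)^2\le
\sum_{w\in\{1,2,3,4\}^m}(\osc_{X_w}u)^2 .
\]
\item If $E\subset X$ and $\cH^1_\infty(E)\ge\delta>0$, then some $x\in E$
satisfies
\[
\Bigl|u(x)-\int u\,d\nu_0\Bigr|\le4\sqrt{\cE_m(u)/\delta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a_w=\int u\circ F_w\,d\nu_0$, $b_w=\int u\circ F_w\,d\nu_1$ and
$D_w=b_w-a_w$. On $\{h=1\}$ the map $F_i$ prepends $e_i$, so
$a_w=\frac12(b_{w1}+b_{w2})$ and $b_w=\frac12(b_{w3}+b_{w4})$. On $\{h=0\}$ the
five maps $F_i$ coincide, so $a_{wi}$ does not depend on $i$. Therefore
\[
a_w-a_{wi}=\tfrac12(D_{w1}+D_{w2}),\qquad
D_w=\tfrac12(D_{w3}+D_{w4}-D_{w1}-D_{w2}).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\max\{D_w^2,\,(a_w-a_{wi})^2\}\le D_{w1}^2+D_{w2}^2+D_{w3}^2+D_{w4}^2 .
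\end{equation}
Iterating this and using $|D_w|\le\osc_{X_w}u$ at level $m$ proves (a).

For $|w|\le m$, let $M_w$ be the sum of $(\osc_{X_v}u)^2$ over the words $v$ of
length $m$ that begin with $w$. The same iteration gives
$|a_w-a_{wi}|\le\sqrt{M_w}$ for $|w|<m$. If $|v|=m$ and $x\in X_v$, then also
$|u(x)-a_v|\le\sqrt{M_v}$, and so
\begin{equation}\label{eq:telescope}
|u(x)-a_\emptyset|\le\sum_{k=0}^m\sqrt{M_{v_1\dots v_k}} .
\end{equation}
Call $w$ \emph{heavy} if $M_w>2^{-|w|}\cE_m(u)/\delta$. Summing over the heavy
words without a heavy proper prefix, we have $\sum M_w\le\cE_m(u)$, and hence
$\sum2^{-|w|}<\delta$. So the cells of heavy words do not cover $E$. At a point
$x\in E$ outside them, \eqref{eq:telescope} and $\sum_{k\ge0}2^{-k/2}<4$
give (b).
\end{proof}

\section{Combinatorial Loewner property}\label{sec:clp}

\begin{theorem}\label{thm:clp}
The space $X$ is combinatorially $2$-Loewner.
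\end{theorem}

We use the approximation by cells, and regard admissible functions as functions
on words of length $m$.

\begin{proof}[Proof of \textup{(CLP1)}]
Let $E_1,E_2$ be disjoint continua with $s=\min_i\diam E_i\ge2^{-m}$. Write
$\Delta=\Delta(E_1,E_2)$, and let $\rho$ be admissible. We first turn $\rho$
into a function on $X$. For $|w|=m$, let $g(w)$ be the sum of $\rho(v)$ over the
$m$-cells $X_v$ that meet $X_w$. Set $u=0$ on $E_1$. For $x\notin E_1$, let
$u(x)$ be the minimum of the sum of $g$ along a chain of $m$-cells in which
consecutive cells intersect, the first meets $E_1$, and the last contains $x$.

Such chains exist since $X$ is connected. Off $E_1$, the value $u(x)$ depends
only on which $m$-cells contain $x$, so $u$ is bounded and Borel. The union of
a chain is path connected, so $u\ge1$ on $E_2$. Appending $X_w$ to a chain
shows that $\osc_{X_w}u\le g(w)$. Each $m$-cell meets at most $N(1)$ cells of
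its level, and so by Cauchy--Schwarz
\begin{equation}\label{eq:urho}
\cE_m(u)\le\sum_wg(w)^2\le N(1)^2\sum_w\rho(w)^2 .
\end{equation}

Next we rescale. Choose $q_i\in E_i$ with $d(q_1,q_2)=\dist(E_1,E_2)$, and put
$E_i'=E_i\cap\oB(q_i,s/2)$. Since $E_i$ is connected, the $1$-Lipschitz
function $d(q_i,\cdot)$ maps $E_i'$ onto $[0,s/2]$. Thus
$\cH^1_\infty(E_i')\ge s/2$. Apply Lemma \ref{lem:scaling} to $E_1'\cup E_2'$
with $r=\min\{1,(1+\Delta)s\}$. As $2^{-k}\ge r>2^{-m}$, we have $k<m$, and
\[
\cE_{m-k}(u\circ\Phi)\le\cE_m(u),\qquad
\cH^1_\infty(\Phi^{-1}E_i')\ge\frac{2^ks}2\ge\delta:=\frac1{2L(1+\Delta)} .
\]
The function $u\circ\Phi$ is $0$ on $\Phi^{-1}E_1'$ and at least $1$ on
$\Phi^{-1}E_2'$. Lemma \ref{lem:average}(b), applied to both sets, gives
$1\le8\sqrt{\cE_m(u)/\delta}$. With \eqref{eq:urho} we conclude that
\[
\Mod_2(E_1,E_2;m)\ge\frac1{128\,L\,N(1)^2\,(1+\Delta)} .\qedhere
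\]
\end{proof}

\begin{proof}[Proof of \textup{(CLP2)}]
Fix $x\in X$. Call a continuous function an \emph{$(r,C)$-cutoff} if it is $0$
on $\oB(x,r)$ and $1$ off $B(x,Cr)$. If $u$ is such a function, then
$\rho(w)=\osc_{X_w}u$ is admissible for these two sets, because
$u(\gamma)\supset[0,1]$ for every curve $\gamma$ joining them. So the modulus
in (CLP2) is at most $\cE_m(u)$.

For all $r>0$ and $C>1$ there is an $(r,C)$-cutoff with
\begin{equation}\label{eq:annulus}
\cE_m(u)\le N\bigl(1+2/(C-1)\bigr).
\end{equation}
Indeed, if $(C-1)r>1$, take $u=0$. Otherwise choose $n\ge1$ with
$2^{-n}<(C-1)r\le2^{1-n}$, and apply Lemma \ref{lem:cutoff} to $E=\oB(x,r)$.

Now let $r\ge2^{-m}$, $C\ge4$ and $J=\lfloor\log_4C\rfloor$. For $0\le j<J$
take a $(4^jr,2)$-cutoff $u_j$ with $\cE_m(u_j)\le N(3)$. An $m$-cell has
diameter at most $r$, so at most one $u_j$ is non-constant on it. Hence
$u=J^{-1}\sum_ju_j$ is an $(r,C)$-cutoff with $\cE_m(u)\le N(3)/J$. This bound
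and \eqref{eq:annulus} give the required function $\psi$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Porosity}
The following summation takes the place of the Assouad dimension estimate for
porous sets in \cite{AE}.

\begin{proposition}\label{prop:lower}
If $d'$ is a $p$-regular metric in the conformal gauge of $X$, then $p>2$.
\end{proposition}

\begin{proof}
Let $W$ be the set of finite words in the letters $1,2,3,4$, and let $s_w$ be
the $d'$-diameter of $X_w$. Let $u$ be the $d'$-distance to the closed set
$\{h=0\}$. Then $\osc_{X_w}u\le s_w$ and $\int u\,d\nu_1>0=\int u\,d\nu_0$.
Summing Lemma \ref{lem:average}(a) over $m$ gives
\begin{equation}\label{eq:diverge}
\sum_{w\in W}s_w^2=\infty .
\end{equation}

Among the words $w0$, $w\in W$, none is a prefix of another. By Lemma
\ref{lem:cells}(a), the $d$-balls $B_w=B(z_{w0},2^{-|w|-3})\subset X_{w0}$ are
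therefore disjoint. If $x\in X_w$ and $y\notin B_w$, then
$d(z_{w0},x)\le8\,d(z_{w0},y)$, and so $s_w\le2\eta(8)\,d'(z_{w0},y)$. Thus
$B_w$ contains a $d'$-ball of radius $s_w/(2\eta(8))$. Adding up the measures of
these disjoint balls gives $\sum_{w\in W}s_w^p<\infty$. The $s_w$ are bounded,
so \eqref{eq:diverge} forces $p>2$.
\end{proof}

\subsection{Metrics of dimension close to two}

\begin{proposition}\label{prop:upper}
For $2<p\le\log_25$, the conformal gauge of $X$ contains a $p$-regular metric.
\end{proposition}

\begin{proof}
In this proof the constants in $\lesssim$ and $\asymp$ depend only on $p$.
Define $\theta\in(0,1]$ by $4+\theta^p=2^p$. Give a word $w$ with $\ell$ zeros
the weight $\omega(w)=2^{-|w|}\theta^\ell$, and define the pseudometric
\[
d'(x,y)=\sup\bigl\{|u(x)-u(y)|:\ \osc_{X_w}u\le\omega(w)
\text{ for all words }w\bigr\}\le1.
\]
Since $\sum_{i=0}^4\omega(i)^p=1$, we may choose letters $i_1,i_2,\dots$
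independently with probabilities $\omega(i)^p$. Let $\mu$ be the law of the
point in $\bigcap_nX_{i_1\dots i_n}$.

For each $x\in X$, fix a leg through each coordinate $x_k$, and let
$\omega_n(x)$ be the weight of the word formed by the first $n$ of these legs.
Then
\begin{equation}\label{eq:ratio}
\theta/2\le\omega_{n+1}(x)/\omega_n(x)\le1/2 .
\end{equation}
By Lemma \ref{lem:cells}(b),
\begin{equation}\label{eq:near}
\omega(w)\asymp\omega_n(x)\quad\text{if $|w|=n$ and $X_w$ meets $\oB(x,2^{-n})$}.
\end{equation}
There are at most $N(1)$ such cells, and the ball contains one of them. Hence
$\mu(\oB(x,2^{-n}))\asymp\omega_n(x)^p$. We claim that
\begin{equation}\label{eq:dprime}
d'(x,y)\asymp\omega_n(x)\quad\text{if }2^{-n}<d(x,y)\le2^{1-n}.
\end{equation}

For the upper bound, apply Lemma \ref{lem:scaling} to $\{x,y\}$ with
$r=2^{1-n}$. The five $(k+1)$-cells $\Phi(X_i)$ cover $\{x,y\}$ and have a
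common point. By \eqref{eq:near} and \eqref{eq:ratio}, their weights are
comparable to $\omega_{k+1}(x)\asymp\omega_n(x)$. So
$d'(x,y)\lesssim\omega_n(x)$.

For the lower bound, take $f=f_{\{x\},n}$. Since $f(x)=0$ and $f(y)=1$, it
suffices to show that $\omega_n(x)\osc_{X_w}f\lesssim\omega(w)$ for all $w$. We
may assume that $f$ is non-constant on $X_w$, so that $X_w$ meets
$\oB(x,2^{-n})$. If $|w|\le n$, then $\osc_{X_w}f\le1$ and
$\omega_n(x)\le\omega_{|w|}(x)\asymp\omega(w)$. If $|w|>n$, then by Lemma
\ref{lem:cutoff} we have $\osc_{X_w}f\le2^{n-|w|}$, and $w$ has no zero after
position $n$. So
$\omega(w)=2^{n-|w|}\omega(w_1\dots w_n)\asymp2^{n-|w|}\omega_n(x)$. This proves
\eqref{eq:dprime}. In particular, $d'$ is a metric.

By \eqref{eq:ratio} and \eqref{eq:dprime}, $d(x,y)\le t\,d(x,y')$ implies
$d'(x,y)\lesssim\max\{t,t^\beta\}\,d'(x,y')$, where $\beta=\log_2(2/\theta)$.
So $d'$ is in the gauge. Finally, given $x$ and $0<t\le1$, choose $n\ge0$ with
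$\omega_{n+1}(x)<t\le\omega_n(x)$. The same two estimates give an integer
$j=j(p)$ such that
\[
\oB(x,2^{-n-j})\subset\{y:d'(x,y)<t\}\subset\oB(x,2^{-\max\{n-j,0\}}).
\]
Both $d$-balls have measure comparable to $t^p$, so $d'$ is $p$-regular.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{prop:main} and Theorem \ref{thm:main}]
By Section \ref{sec:space} and Theorem \ref{thm:clp}, the space $X$ is compact,
path connected, approximately self-similar and combinatorially $2$-Loewner. By
Propositions \ref{prop:lower} and \ref{prop:upper}, its Ahlfors regular
conformal dimension is $2$ and is not attained.

Suppose that $X$ is quasisymmetric to a $Q$-Loewner space $Z$. Then $Q>2$ by
Proposition \ref{prop:lower}. The images of two disjoint cells are disjoint
non-degenerate continua in $Z$, so the curves joining them have positive
$Q$-modulus. By Theorem \ref{thm:tyson}, every metric in the gauge of $X$ has
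dimension at least $Q$. This contradicts Proposition \ref{prop:upper}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} R.~Anttila and S.~Eriksson-Bique, \emph{On constructions of
fractal spaces using replacement and the combinatorial Loewner property},
arXiv:2406.08062.

\bibitem{AE2} R.~Anttila and S.~Eriksson-Bique, \emph{Cartesian products of
Sierpi\'nski carpets do not attain their conformal dimension},
arXiv:2604.19600.

\bibitem{AER} R.~Anttila, S.~Eriksson-Bique and L.~Rainio, \emph{Conformal
dimension and its attainment on self-similar Laakso-type fractal spaces},
arXiv:2601.14241.

\bibitem{AES} R.~Anttila, S.~Eriksson-Bique and R.~Shimizu, \emph{Construction
of self-similar energy forms and singularity of Sobolev spaces on Laakso-type
fractal spaces}, arXiv:2503.13258.

\bibitem{BK} M.~Bourdon and B.~Kleiner, \emph{Combinatorial modulus, the
combinatorial Loewner property, and Coxeter groups}, Groups Geom. Dyn.
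\textbf{7} (2013), 39--107.

\bibitem{Ca} M.~Carrasco Piaggio, \emph{On the conformal gauge of a compact
metric space}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013), 495--548.

\bibitem{CK} J.~Cheeger and B.~Kleiner, \emph{Inverse limit spaces satisfying a
Poincar\'e inequality}, Anal. Geom. Metr. Spaces \textbf{3} (2015), 15--39.

\bibitem{CJQ} H.~Chen, H.~Jiao and H.~Qiu, \emph{Non-attainment of the Ahlfors
regular conformal dimension of the Sierpi\'nski carpet}, arXiv:2612.23835.

\bibitem{Cl} A.~Clais, \emph{Combinatorial modulus on boundary of right-angled
hyperbolic buildings}, Anal. Geom. Metr. Spaces \textbf{4} (2016).

\bibitem{He} J.~Heinonen, \emph{Lectures on analysis on metric spaces},
Springer, New York, 2001.

\bibitem{HK} J.~Heinonen and P.~Koskela, \emph{Quasiconformal maps in metric
spaces with controlled geometry}, Acta Math. \textbf{181} (1998), 1--61.

\bibitem{Ki} J.~Kigami, \emph{Analysis on fractals}, Cambridge University
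Press, Cambridge, 2001.

\bibitem{Kl} B.~Kleiner, \emph{The asymptotic geometry of negatively curved
spaces: uniformization, geometrization and rigidity}, International Congress of
Mathematicians, Vol.~II, Eur. Math. Soc., Z\"urich, 2006, 743--768.

\bibitem{La} T.~J. Laakso, \emph{Ahlfors $Q$-regular spaces with arbitrary
$Q>1$ admitting weak Poincar\'e inequality}, Geom. Funct. Anal. \textbf{10}
(2000), 111--123.

\bibitem{PT} K.~M. Pilgrim and D.~P. Thurston, \emph{Ahlfors-regular conformal
dimension and energies of graph maps}, Groups Geom. Dyn. \textbf{20} (2026),
971--1050.

\bibitem{Ty} J.~T. Tyson, \emph{Sets of minimal Hausdorff dimension for
quasiconformal maps}, Proc. Amer. Math. Soc. \textbf{128} (2000), 3361--3367.

\bibitem{WWZ} Q.~Wang, Y.~Wen and Y.~Zhou, \emph{The standard Sierpi\'nski
carpet does not attain its Ahlfors regular conformal dimension},
arXiv:2612.40563.

\end{thebibliography}

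\end{document}
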